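\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\one{\mathbf 1}
\def\dv{\operatorname{div}}
\def\irr{\one_{\rm irr}}
\def\hv{\tfrac{|v|^2-5}{2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\title[Rough incoming data]{The Boltzmann equation with rough incoming data: Navier--Stokes limit up to the critical boundary entropy}
\author{Claude}
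\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the incompressible Navier--Stokes--Fourier limit of renormalized solutions of the cutoff Boltzmann equation, with hard or soft potentials, in a bounded domain with prescribed incoming data. Jiang and Zhang obtained this limit when the boundary relative entropy is $O(\e^3)$. We reach the critical order $\e^2$ by allowing an additional incoming fluctuation which is only bounded and measurable in position and velocity, and has one time derivative in $L^2$. It may be large, depend on $\e$, and converge only weakly. The solutions nevertheless converge strongly. In this class the homogeneous Dirichlet condition holds whenever the boundary entropy is $o(\e^2)$, and this is sharp. At order $\e^2$ we identify the boundary values, which are in general too rough for the limit to have finite Dirichlet integral.
\end{abstract}
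\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected domain of class $C^\infty$ with outer normal $n$, and let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. In the Navier--Stokes scaling, the density $F_\e=MG_\e=M(1+\e g_\e)$ of a gas with Knudsen number $\e$ obeys
\begin{equation}\label{BE}
\cT G_\e=\frac1\e\int_{\R^3\times\mathbb S^2}(G_\e'G_{\e*}'-G_\e G_{\e*})\,bM_*\,dv_*d\omega,\qquad \cT=\e\partial_t+v\cdot\nabla_x .
\end{equation}
We prescribe $G_\e^0$ at $t=0$, and the density $Z_\e$ of the molecules entering $\Omega$.

Global renormalized solutions were constructed by DiPerna and Lions \cite{DL}. The program of Bardos, Golse and Levermore \cite{BGL} to derive Leray solutions from them was completed by Golse and Saint-Raymond \cite{GSR04,GSR09}, and by Levermore and Masmoudi \cite{LM} for a class of kernels containing soft potentials. For Maxwell's reflection law, solutions are due to Mischler \cite{Mi}, and fluid limits are found in \cite{MSR,JM}.

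For incoming data, Jiang and Zhang \cite{JZ} constructed renormalized solutions. They proved weak convergence to the Navier--Stokes--Fourier (NSF) system with homogeneous Dirichlet conditions when the entropy of $Z_\e$ relative to $M$ is $O(\e^3)$. This forces the incoming fluctuation to be $O(\sqrt\e)$. They left larger data open, since the entropy inequality then gives no uniform bound. Ouyang and Wu \cite{OW} later treated fluctuations of order one in a perturbative setting. Their theorem concerns hard spheres, small well-prepared initial data, and small incoming data with three bounded derivatives in $x$ and one in $t$ and $v$.

We keep the setting of \cite{JZ}: all its kernels, all initial data of entropy $O(\e^2)$, and all renormalized solutions. To the incoming data of \cite{JZ} we add a bounded fluctuation with no smallness, no regularity in $(x,v)$, and no rate of convergence. For instance, it may be discontinuous, or oscillate along the wall on the scale of the mean free path. Within this class we determine exactly when the homogeneous Dirichlet condition holds; in particular $O(\e^3)$ is improved to the optimal $o(\e^2)$. We also replace weak convergence by strong convergence.

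\subsection{Collision kernels}
The post-collisional velocities are $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\omega$. As in \cite{JZ,LM},
\[
b=|v-v_*|^\gamma\,\hat b(\mathbf e\cdot\omega),\qquad \mathbf e=\tfrac{v-v_*}{|v-v_*|},\qquad -3<\gamma\le1,
\]
where $\hat b$ is even, positive a.e., and integrable on $\mathbb S^2$. Put $d\mu=bMM_*\,dv\,dv_*d\omega$. For a function $f$ of $v$ and a function $J$ of $(v,v_*,\omega)$, write
\begin{gather*}
\av f=\int fM\,dv,\qquad \overline J=\int JbM_*\,dv_*d\omega,\qquad \aav J=\int J\,d\mu,\\
[f]=f'+f_*'-f-f_*,\qquad \{f\}=f'f_*'-ff_* .
\end{gather*}
If $J$ has the collision symmetries of $\{f\}$, then $\av{f\overline J}=-\frac14\aav{[f]J}$. The linearized operator is $\cL f=-\overline{[f]}$. The collision frequency $a=\overline 1$ is comparable to $(1+|v|)^\gamma$, and
\begin{equation}\label{freq}
\int e^{|v|^2/4}\,bM\,dv\,d\omega\le Ca(v_*).
\end{equation}

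\subsection{Incoming boundary condition}
Let $v_n=v\cdot n$, $\Sigma=\partial\Omega\times\R^3$, $\Sigma_\pm=\{\pm v_n>0\}$, $d\varsigma=|v_n|M\,dv\,d\sigma_x$ and $h(y)=y\log y-y+1$. Fix any $T>0$. By a \emph{solution} we mean a renormalized solution of \eqref{BE} with $G_\e=Z_\e/M$ on $\Sigma_-$ such that, for a.e.\ $t<T$,
\begin{equation}\label{ent}
\begin{split}
\e\int_\Omega\av{h(G_\e(t))}+\int_0^t\!\!\int_{\Sigma_+}h(G_\e)\,d\varsigma&+\frac1{4\e}\int_0^t\!\!\int_\Omega\aav{\{G_\e\}[\log G_\e]}\\
&\le\e\int_\Omega\av{h(G_\e^0)}+\int_0^t\!\!\int_{\Sigma_-}h(Z_\e/M)\,d\varsigma .
\end{split}
\end{equation}
Solutions exist when the right side is finite \cite{JZ}. We use the renormalized equation in its equivalent mild form \cite{DL}: along almost every characteristic segment, $G_\e$ is absolutely continuous and solves \eqref{BE}, and its end values are the traces. The last term of \eqref{ent}, at $t=T$, is the \emph{boundary entropy}.

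\subsection{The Navier--Stokes limit}
An incoming fluctuation $z$ creates a Knudsen layer, described at $x\in\partial\Omega$ by the Milne problem \cite{BCN}
\begin{equation}\label{milne}
\begin{gathered}
v_n\partial_\eta W=\cL W\quad(\eta>0),\qquad W|_{\eta=0}=z\quad(v_n<0),\\
W-W_\infty\in L^2(d\eta\,aM\,dv),\qquad W_\infty=p+u^w\cdot v+\theta^w\hv .
\end{gathered}
\end{equation}
One parameter is free at each $x$. As in \cite{OW}, we fix it by requiring that
\begin{equation}\label{norml}
p\ \text{ is independent of }x,\qquad \int_{\partial\Omega}u^w\cdot n=0 .
\end{equation}
Let $U$ and $\Theta$ be the Stokes and harmonic extensions of $u^w$ and $\theta^w$ in the very weak sense:
\begin{equation}\label{ext}
\int_\Omega U\cdot(\Delta\psi+\nabla\pi)=\int_{\partial\Omega}u^w\cdot(\partial_n\psi+\pi n),\qquad
\int_\Omega\Theta\Delta\vartheta=\int_{\partial\Omega}\theta^w\partial_n\vartheta
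\end{equation}
for all $\pi\in H^1$ and $\psi,\vartheta\in H^2\cap H^1_0$ with $\dv\psi=0$. The \emph{lifting} of $z$ is
\[
w=p+U\cdot v+\Theta\hv .
\]
Time is a parameter in this construction. The Dirichlet conditions $u=u^w$, $\theta=\theta^w$ will mean that $u-U$ and $\theta-\Theta$ belong to $H^1_0(\Omega)$.

\section{Preliminaries and main results}

Let $\Pi$ be the orthogonal projection of $L^2(M\,dv)$ onto $\ker\cL=\operatorname{span}\{1,v,|v|^2\}$. Put $f^\perp=f-\Pi f$ and $\|f\|_a^2=\av{af^2}$. For $0<\alpha<\frac14$, the space $X_\alpha$ has norm $|f|_\alpha=\operatorname{ess\,sup}e^{-\alpha|v|^2}|f|$, the supremum being taken over all variables of $f$. Let $X=\bigcap_\alpha X_\alpha$. A family is bounded in $X$ if it is bounded in each $X_\alpha$; this allows polynomial growth in $v$.

We have $\cL=a(I-\cK)$ with $\cK=2\cK_2-\cK_1$, where $\cK_1f=a^{-1}\overline{f_*}$ and $\cK_2f=a^{-1}\overline{f'}=a^{-1}\overline{f_*'}$. The next lemma is a variant of known compactness results; see \cite{LS}.

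\begin{lemma}\label{K}
Up to an error of arbitrarily small norm on both $X_\alpha$ and $L^2(aM\,dv)$, each $\cK_i$ has a bounded kernel with compact support in $\R^3\times(\R^3\setminus\{0\})$.
\end{lemma}

\begin{proof}
We treat $\cK_2$; the case of $\cK_1$ is simpler. By conservation of energy,
\[
e^{-\alpha|v|^2}\cK_2e^{\alpha|\cdot|^2}=a^{-1}\int e^{\alpha|v_*|^2-\alpha|v_*'|^2}bM_*\,dv_*d\omega .
\]
This is bounded, and large $v_*$ contribute uniformly little. It tends to $0$ as $|v|\to\infty$, because $|v_*'-v_*|=\frac12|v-v_*||\mathbf e-\omega|$. So, with a small error on $X_\alpha$, we may restrict to $|v|,|v_*|,\hat b\le L$, $|v-v_*|\ge1/L$ and $|\mathbf e\cdot\omega|\le1-1/L$. There $v_*\mapsto v'$ is injective with Jacobian $(1-\mathbf e\cdot\omega)/8$, so the restricted kernel is bounded.

The full kernel is symmetric with respect to $aM\,dv$. Replace the restricted kernel by the maximum of itself and its transpose. The error is then nonnegative, symmetric and small on $X_\alpha$, hence small on $L^2(aM\,dv)$ by Schur's test. Finally, remove a small ball about $0$ in the second variable.
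\end{proof}

Thus $\cK_i$ is compact on $L^2(aM\,dv)$, and $\av{f\cL f}\ge c\|f^\perp\|_a^2$. A Neumann series for the error shows that $\cL^{-1}$ preserves $X\cap(\ker\cL)^\perp$. In particular, for $A=v\otimes v-\frac13|v|^2I$ and $B=v\hv$, the functions $\hat A=\cL^{-1}A$ and $\hat B=\cL^{-1}B$ lie in $X$. We set $\nu=\frac1{10}\av{A:\hat A}$ and $\kappa=\frac2{15}\av{B\cdot\hat B}$.

\begin{proposition}\label{Milne}
For every $z\in X$ on $\Sigma_-$, problem \eqref{milne}--\eqref{norml} has a unique solution $W\in X$, and the lifting $w$ belongs to $X$.
\end{proposition}

\subsection{Navier--Stokes limit}
Along a sequence $\e\to0$ we assume the following.
\begin{itemize}
\item[(H0)] $C_0=\limsup\e^{-2}\int_\Omega\av{h(G_\e^0)}<\infty$, and $g_\e^0\rightharpoonup g^0$ weakly in $L^1(dx\,(1+|v|^2)M\,dv)$.
\item[(H1)] $Z_\e=M(Y_\e+\e z_\e)\ge0$, where $Y_\e\ge0$ and $C_1=\limsup\e^{-3}\int_0^T\!\int_{\Sigma_-}h(Y_\e)\,d\varsigma<\infty$.
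\item[(H2)] $z_\e$ is bounded in $X$, and $z_\e\rightharpoonup z$ weakly in $L^2(dt\,d\varsigma)$.
\item[(H3)] $\partial_tz_\e$ is bounded in $L^2(dt\,d\varsigma)$.
\end{itemize}
Given the bounds, both weak convergences hold after extraction. The setting of \cite{JZ} is $z_\e=0$.

\begin{theorem}\label{main}
Assume \textup{(H0)--(H3)}, let $G_\e$ be any solutions, and let $w$ be the lifting of $z$. Then $g_\e$ is relatively compact in the norm of $L^1(dt\,dx\,(1+|v|^2)M\,dv)$. Every limit has the form
\[
g=p(t)+u\cdot v+\theta\hv ,
\]
where $\tilde u=u-U$ and $\tilde\theta=\theta-\Theta$ belong to $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$, and
\begin{equation}\label{NSF}
\partial_tu+\dv(u\otimes u)+\nabla\pi=\nu\Delta u,\quad \dv u=0,\quad
\partial_t\theta+\dv(u\theta)=\kappa\Delta\theta+\tfrac25p'(t).
\end{equation}
With $\mathbf P$ the Leray projection, the initial data are $\mathbf Pu(0)=\mathbf P\av{vg^0}$ and $\theta(0)-\frac25p(0)=\av{(\frac{|v|^2}5-1)g^0}$. For a.e.\ $t$,
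\begin{equation}\label{energy}
\begin{split}
&\int_\Omega\big(\tfrac12|\tilde u|^2+\tfrac54\tilde\theta^2\big)(t)+\int_0^t\!\!\int_\Omega\big(\nu|\nabla\tilde u|^2+\tfrac52\kappa|\nabla\tilde\theta|^2\big)
\le C_0+C_1+\int_\Omega\av{\tfrac12w(0)^2-g^0w(0)}\\
&\qquad+\int_0^t\!\!\int_\Omega\Big((u\otimes u-\tilde u\otimes\tilde u):\nabla\tilde u+\tfrac52(u\theta-\tilde u\tilde\theta)\cdot\nabla\tilde\theta-\av{(g-w)\partial_tw}\Big).
\end{split}
\end{equation}
\end{theorem}

\subsection{Sharpness}
\begin{corollary}\label{cor}
Assume \textup{(H0)--(H3)}.
\begin{itemize}
\item[(i)] If the boundary entropy is $o(\e^2)$, then $w=0$. The limit solves the NSF system with $u=\theta=0$ on $\partial\Omega$, and the right side of \eqref{energy} is $C_0+C_1$.
\item[(ii)] In general, $u,\theta\in L^2(0,T;H_0^1)$ if and only if $u^w=0$ and $\theta^w=0$.
\item[(iii)] In \textup{(i)}, $o(\e^2)$ cannot be replaced by a bound $c\,\e^2$, for any $c>0$.
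\end{itemize}
\end{corollary}

Hypothesis (H3) cannot simply be deleted from Theorem \ref{main}. The obstruction is the acoustic streaming described by Eckart \cite{Ec}.

\begin{proposition}\label{stream}
There are $\beta_0>0$ and data satisfying \textup{(H0)--(H2)}, with $G^0_\e=1$, $Y_\e=1$ and $z=0$, for which the velocity of every weak limit of $g_\e$ solves the Navier--Stokes equations with the non-gradient force $\frac53\beta_0e^{-2\beta_0x_1-2x_2}(1,0,0)$.
\end{proposition}

\begin{remark}
Every bounded measurable pair $(u^w,\theta^w)$ on $\partial\Omega$ with zero total flux occurs in Theorem \ref{main}: take $z=W_\infty$. So the limit need not belong to $L^2(0,T;H^1)$. We do not know whether boundary entropy $o(\e^2)$ alone, without the decomposition \textup{(H1)--(H3)}, implies convergence to the NSF system.
\end{remark}

The proof has two parts. Rough data do not allow a boundary layer expansion. We use instead the exact solution $w_\e$ of the steady linearized problem, and Section \ref{lin} shows that it is bounded uniformly in $\e$. Section \ref{unif} then estimates, in the spirit of Hopf's lifting of boundary data, the entropy of $G_\e-\e w_\e$. The terms of order $1/\e$ cancel without any derivative of $w_\e$ in $x$ or $v$. They fail to cancel where $G_\e$ is far from $1$, and the main nonlinear estimate shows that this set has measure $o(\e^3)$.

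\section{Estimates of the linearized system}\label{lin}

In this section, until Definition \ref{corr}, there is no time variable. We study
\begin{equation}\label{steady}
v\cdot\nabla_xf+\e^{-1}\cL f=0\quad\text{in }\Omega\times\R^3,\qquad f|_{\Sigma_-}=z .
\end{equation}
For $\rho>0$ and $\varphi=\varphi(x)\ge0$, put
\[
\cA_\rho(\varphi)=\sup_{x\in\overline\Omega}\rho^{-3}\int_{B_\rho(x)\cap\Omega}\varphi,\qquad
\cA^\partial_\rho=\sup_{x\in\overline\Omega}\rho^{-2}\int_{B_\rho(x)\cap\partial\Omega}\av{|v_n|f^2}.
\]
By covering, $\cA_{\rho'}\le C\cA_\rho$ and $\cA^\partial_{\rho'}\le C\cA^\partial_\rho$ for $\rho'\ge\rho$.

\begin{lemma}\label{exist}
For $z\in X_\alpha$, problem \eqref{steady} has a unique solution in $X_\alpha$. With $C$ independent of $\e$,
\begin{equation}\label{L2Linf}
|f|_\alpha\le C|z|_\alpha+C\cA_\e(\av{f^2})^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We iterate Duhamel's formula as in \cite{Guo}. Let $t_b$ be the backward exit time, and let
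\[
\mathcal Sf=\int_0^{t_b}\frac a\e e^{-as/\e}f(x-sv,v)\,ds .
\]
This operator has norm at most $1$ on $X_\alpha$. Suppose $f=f_0+\lambda\mathcal S\cK f$ in $X_\alpha$, with $0\le\lambda\le1$. Iterate once, and replace $\cK$ by the approximation $\cK^0$ of Lemma \ref{K}. This gives $|f|_\alpha\le C|f_0|_\alpha+\frac14|f|_\alpha+|\cK^0\mathcal S\cK^0f|_\alpha$. In the last term, $s\notin[\e/L,L\e]$ contributes at most $\frac14|f|_\alpha$ for large $L$. For the other $s$, change variables from the middle velocity $v_1$ to $x-sv_1$. We obtain a compact set $K\not\ni0$ such that
\begin{equation}\label{duh}
|f|_\alpha\le C|f_0|_\alpha+C\cA_\e\Big(\int_Kf^2dv\Big)^{1/2}.
\end{equation}

The function $f_1=f-f_0$ vanishes on $\Sigma_-$ and solves $\e v\cdot\nabla f_1+a(I-\lambda\cK)f_1=\lambda a\cK f_0$. Since $I-\lambda\cK$ is bounded and nonnegative on $L^2(aM\,dv)$, the energy identity gives $\int_\Omega\|(I-\lambda\cK)f_1\|_a^2\le C|f_0|_\alpha|f_1|_\alpha$. Poincar\'e's inequality along characteristics then gives
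\[
\|f_1\|^2_{L^2(\Omega\times K)}\le C_\e|f_0|_\alpha(|f_0|_\alpha+|f|_\alpha).
\]
By \eqref{duh}, $|f|_\alpha\le C_\e|f_0|_\alpha$ uniformly in $\lambda$. The method of continuity shows that $I-\mathcal S\cK$ is invertible. Take $f_0=e^{-at_b/\e}z(x-t_bv,v)$.
\end{proof}

Write $\Pi f=p_f+u_f\cdot v+\theta_f\hv$. Let $\varphi\in H^1(\Omega;\R^3)$, and let $\psi,\pi,\vartheta$ be as in \eqref{ext}. Following \cite{OW}, test \eqref{steady} with
\[
v\cdot\varphi,\qquad \pi+\hat A:\nabla\psi+\e^{-1}v\cdot\psi,\qquad \hat B\cdot\nabla\vartheta+\e^{-1}\vartheta\hv .
\]
The terms of order $\e^{-1}$ cancel, and isotropy gives
\begin{align}
\int_\Omega p_f\dv\varphi&=\int_{\partial\Omega}\av{v_n(v\cdot\varphi)f}-\int_\Omega\av{Af^\perp}:\nabla\varphi,\label{idp}\\
\int_\Omega u_f\cdot(\nu\Delta\psi+\nabla\pi)&=\int_{\partial\Omega}\av{v_n(\hat A:\nabla\psi+\pi)f}-\int_\Omega\av{f^\perp v\cdot\nabla(\hat A:\nabla\psi)},\label{idu}\\
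\tfrac52\kappa\int_\Omega\theta_f\Delta\vartheta&=\int_{\partial\Omega}\av{v_n(\hat B\cdot\nabla\vartheta)f}-\int_\Omega\av{f^\perp v\cdot\nabla(\hat B\cdot\nabla\vartheta)}.\label{idt}
\end{align}
The operators $\dv\varphi$, $\nu\Delta\psi+\nabla\pi$ and $\Delta\vartheta$ have bounded right inverses from $L^2$ to these spaces of test functions \cite{Ga}. Together with the energy identity, this yields
\begin{equation}\label{L2}
\int_\Sigma f^2d\varsigma+\frac1\e\int_\Omega\|f^\perp\|_a^2+\int_\Omega\av{(\Pi f)^2}\le C\int_{\Sigma_-}z^2d\varsigma .
\end{equation}

As in homogenization \cite{AL}, a uniform pointwise bound follows from an estimate on scales larger than $\e$.

\begin{lemma}\label{max}
For small $\e$, $|f|_\alpha\le C_\alpha|z|_\alpha$, with $C_\alpha$ independent of $\e$.
\end{lemma}

\begin{proof}
Let $\|f\|_*^2=\av{(1+|v|)f^2}$. Let $\delta=L\e$ with $L\ge1$ to be chosen, and put $\delta_j=2^j\delta$ and
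\[
\mathfrak m^2=|z|_\alpha^2+\cA_\delta(\|f\|_*^2).
\]
By \eqref{L2Linf}, $|f|^2_\alpha\le CL^3\mathfrak m^2$. Constants below do not depend on $L$.

\emph{Microscopic part.} Multiply \eqref{steady} by $f$ and by a spatial cutoff of scale $\rho$. This gives
\begin{equation}\label{loc}
\cA^\partial_\rho+\frac\rho\e\cA_\rho(\|f^\perp\|_a^2)\le C|z|_\alpha^2+C\cA_\rho(|\av{vf^2}|).
\end{equation}
For $\rho\ge\delta$ the right side is at most $C\mathfrak m^2$. H\"older's inequality gives $\|f^\perp\|_*^2\le C\|f^\perp\|_a^{7/4}|f|_\alpha^{1/4}$. Hence
\begin{equation}\label{micro}
\cA_{\delta_j}(\|f^\perp\|_*^2)\le C(2^jL)^{-7/8}L^{3/8}\mathfrak m^2,\qquad
\sum_{j\ge0}\cA_{\delta_j}(\|f^\perp\|_*^2)^{1/2}\le CL^{-1/4}\mathfrak m .
\end{equation}

\emph{Pressure and trace.} For $x\in\overline\Omega$ and $\rho\le\rho_0(\Omega)$, the set $B_\rho(x)\cap\Omega$ is star-shaped with respect to a ball of radius $c\rho$. By \eqref{idp} and Bogovskii's theorem \cite{Ga}, the $L^2$ distance of $p_f$ from its mean on this set is at most $C$ times the $L^2$ norm of $\|f^\perp\|_*$ there. Sum the differences of the means over the radii $\delta_j\le\rho_0$, and use \eqref{L2} at the largest radius. Then \eqref{micro} gives
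\begin{equation}\label{press}
\cA_\delta(p_f^2)^{1/2}\le C|z|_\alpha+CL^{-1/4}\mathfrak m .
\end{equation}
Since $\av{v(\Pi f)^2}=2p_fu_f$, we have $|\av{vf^2}|\le C\|f\|_*(|p_f|+\|f^\perp\|_*)$. So \eqref{loc} improves to
\begin{equation}\label{trace}
\cA_\delta^\partial\le C|z|_\alpha\mathfrak m+CL^{-1/4}\mathfrak m^2 .
\end{equation}

\emph{Velocity and temperature.} Let $(\mathsf G,\mathsf P)(y,x)$ be the Dirichlet Green matrix of the Stokes system and its mean-zero pressure, with pole $x$. We use the classical bounds (see \cite{So,GZ})
\[
|\nabla_y^2\mathsf G|\le C|x-y|^{-3},\qquad |\nabla_y\mathsf G|+|\mathsf P|\le C\operatorname{dist}(x,\partial\Omega)\,|x-y|^{-3}.
\]
Let $\nu\Delta\psi+\nabla\pi$ be any field supported in $B_\delta(x_0)\cap\Omega$ with $L^2$ norm $\delta^{-3/2}$, where $\int\pi=0$. Put $d_0=\operatorname{dist}(x_0,\partial\Omega)$. Global regularity and the trace embedding $H^1(\Omega)\subset L^4(\partial\Omega)$ give
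\[
\|\nabla^2\psi\|_{L^2(\Omega)}\le C\delta^{-3/2},\qquad \|(\nabla\psi,\pi)\|_{L^2(\partial\Omega\cap B_{2\delta}(x_0))}\le C\delta^{-1}.
\]
For $|y-x_0|\ge2\delta$, the Green bounds give
\[
|\nabla^2\psi|\le C|y-x_0|^{-3},\qquad |\nabla\psi|+|\pi|\le C(d_0+\delta)|y-x_0|^{-3}.
\]
Split the integrals in \eqref{idu} into dyadic annuli about $x_0$. The interior term is bounded by the sum in \eqref{micro}. The boundary term is at most
\[
C(\cA_\delta^\partial)^{1/2}\sum_{j\ge0:\,\delta_j\ge d_0}\frac{d_0+\delta}{\delta_j}\le C(\cA_\delta^\partial)^{1/2}.
\]
The same argument applies to \eqref{idt}, with the Green function of the Laplacian. By duality,
\[
\cA_\delta(|u_f|^2+\theta_f^2)\le C\cA^\partial_\delta+CL^{-1/2}\mathfrak m^2.
\]
Together with \eqref{micro}--\eqref{trace}, this gives $\mathfrak m^2\le C|z|_\alpha\mathfrak m+CL^{-1/4}\mathfrak m^2$. Fix $L$ large and take $\e\le\rho_0/L$. Then $\mathfrak m\le C|z|_\alpha$.
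\end{proof}

\begin{lemma}\label{linlim}
Let $z_\e$ be bounded in $X$ and $z_\e\rightharpoonup z$. Then the solutions $f_\e$ of \eqref{steady} with data $z_\e$ converge in $L^2(dx\,M\,dv)$ to the lifting of $z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linlim} and Proposition \ref{Milne}]
First let $W\in X$ be any solution of $v_n\partial_\eta W=\cL W$. Since $\partial_\eta\av{v_nW^2}=2\av{W\cL W}$, we have $W^\perp\in L^2(d\eta\,aM\,dv)$. Let $\tau$ denote a tangent vector. The fluxes $\av{A_{n\tau}W}$ and $\av{B_nW}$ are constant and square integrable in $\eta$, so they vanish. Consequently
\begin{equation}\label{flux}
\av{v_nW},\qquad\av{v_n^2W},\qquad\av{v_n\hat A_{n\tau}W},\qquad\av{v_n\hat B_nW}
\end{equation}
are all constant. On $p+u\cdot v+\theta\hv$ they take the values $u\cdot n$, $p$, $\nu u\cdot\tau$ and $\frac52\kappa\theta$. So exactly one $W_\infty\in\ker\cL$ has the same fluxes as $W$, and $\|W-W_\infty\|_a\le C\|W^\perp\|_a$. Moreover,
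\[
2p\,u^w\cdot n=\av{v_nW(0)^2}+2\int_0^\infty\av{W\cL W}\,d\eta .
\]
If $z=0$ and \eqref{norml} holds, integration over $\partial\Omega$ gives $W(0)=0$ and $\cL W=0$. Hence $W=0$, which proves uniqueness.

By Lemma \ref{max}, along a subsequence $f_\e(x-\e\eta n(x),v)$ has a weak-$*$ limit $W\in X$ on $\partial\Omega\times\R_+\times\R^3$. Test \eqref{steady} with smooth compactly supported functions of these variables. Tangential derivatives and the Jacobian contribute $O(\e)$. Thus $v_n\partial_\eta W=\cL W$, and $f_\e|_\Sigma\rightharpoonup W(0)$. So $W$ solves \eqref{milne}.

Now pass to the limit in \eqref{idp}--\eqref{idt}. The interior terms on the right vanish by \eqref{L2}. On $\partial\Omega$ we have $\partial_j\psi=n_j\partial_n\psi$, and $\partial_n\psi$ is tangent. The boundary terms are therefore given by the fluxes \eqref{flux} and by $\av{A_{n\tau}W}=0$. Identity \eqref{idp} shows that the weak limit of $p_{f_\e}$ is a constant, equal to $p$ a.e.\ on $\partial\Omega$. The other two identities become \eqref{ext}, and the choice $\psi=0$, $\pi=1$ completes \eqref{norml}. This proves existence, and $\Pi f_\e\rightharpoonup w\in X$.

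The same limits hold for test functions depending on $\e$ and converging weakly in $H^1$ or $H^2$, since the trace into $L^2(\partial\Omega)$ is compact. Choose them so that the left sides are the squared $L^2$ norms of $p_{f_\e}$, $u_{f_\e}$ and $\theta_{f_\e}$. This gives strong convergence of $\Pi f_\e$. Finally $f_\e^\perp\to0$ by \eqref{L2} and Lemma \ref{max}.
\end{proof}

We return to time-dependent data. Let $V_\e=10|\log\e|^{1/2}$ and $\one_\e=\one_{|v|\le V_\e}$.

\begin{definition}\label{corr}
A \emph{corrector} is a family $w_\e(t,x,v)$, bounded in $X$ and vanishing for $|v|>V_\e$, such that
\[
\cT w_\e+\e^{-1}\cL w_\e=\e s_\e,\qquad w_\e|_{\Sigma_-}=\one_\e z_\e,
\]
with $s_\e$ bounded in $L^2(dt\,dx\,M\,dv)$.
\end{definition}

\begin{lemma}\label{corrlem}
Under \textup{(H2)} and \textup{(H3)} there is a corrector with $w_\e\to w$ in $C([0,T];L^2(dx\,M\,dv))$ and $s_\e\rightharpoonup\partial_tw$.
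\end{lemma}

\begin{proof}
Let $f_\e(t)$ solve \eqref{steady} with datum $z_\e(t)$, and put $w_\e=\one_\e f_\e$. Then
\[
s_\e=\partial_tw_\e+\e^{-2}\big((1-\one_\e)\cL f_\e-\cL((1-\one_\e)f_\e)\big).
\]
Multiplication by $1-\one_\e$ has norm at most $\e^{10}$ from $X_{1/10}$ to $X_{1/5}$, so the last term is $O(\e^8)$ in $L^2$. Since $\one_\e\le a/\e$ for small $\e$, estimate \eqref{L2} shows that $z\mapsto\one_\e f$ is uniformly bounded from $L^2(d\varsigma)$ to $L^2(dx\,M\,dv)$. Applied to difference quotients, this bounds $\partial_tw_\e$ in $L^2$. By (H3), $z_\e(t)\rightharpoonup z(t)$ for every $t$. Lemma \ref{linlim} and equicontinuity in $t$ finish the proof.
\end{proof}

\section{Uniform entropy estimates}\label{unif}

In this section we assume (H0)--(H2), $w_\e$ is any corrector, and $\e$ is small. We omit the index $\e$, except on $w_\e$. Put $\phi=\e w_\e$, so that $|\phi|\le C\e^{1/2}$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[\frac18,8]$ and supported in $[\frac1{16},16]$. Define
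\[
\tilde G=G-\chi(G)\phi,\qquad \ell=\max\big(-1,\min(1,\log\tilde G)\big),\qquad r=(e^\ell-1)/\e .
\]
Then $G/2\le\tilde G\le2G$ and $\ell^2\le Ch(\tilde G)$. Where $|\ell|<1$, we have $\chi(G)=1$ and $\chi'(G)=0$.

At each $(t,x)$, let $\cN=\{v:|\ell|>\frac14\}$. Call a collision \emph{regular} if none of its four velocities lies in $\cN$, and \emph{irregular} otherwise. Set $q=\{\tilde G^{1/2}\}$, and define the following functions of $(t,x)$:
\[
H=\av{h(\tilde G)},\quad d=\aav{q^2},\quad m=\|\ell\|_a,\quad \beta=\av{a\one_\cN},\quad N=\av{a(1+G)\one_\cN}.
\]
Note that $m\le C$. Our aim is to bound
\[
E(t)=\e^{-2}\int_\Omega H,\qquad \cD(t)=\e^{-4}\int_\Omega d+\e^{-3}\int_\Sigma h(\tilde G)\,d\varsigma .
\]

\subsection{Relaxation in velocity}
\begin{lemma}\label{relax}
There is a fixed $V$ such that, for all $k,\lambda\ge1$,
\begin{gather}
\beta+\|\ell^\perp\|_a^2\le C_k(d+m^k),\qquad N\le C\lambda^{-1}H+C_\lambda\beta^{5/6},\label{r1}\\
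m^j\le C\int_{|v|\le V}\ell^j\,dv+Cd,\qquad \one_{|v|\le V}\,\ell^j\le C\big(m^j+\overline{q^2}\big)\qquad(j=2,4).\label{r2}
\end{gather}
In particular,
\begin{equation}\label{r3}
\beta^{5/6}\le C(d^{5/6}+m^{12}),\qquad m^2\le C(H+d),\qquad N+\beta^{5/6}\le C(H+d+d^{5/6}).
\end{equation}
\end{lemma}

\begin{proof}
If at most one velocity of a collision lies in $\cN$, then $|[\ell]|\le C|q|$. This is clear when no truncation occurs in $\ell$. Otherwise $|[\log\tilde G]|\ge\frac14$, while one of the products $\tilde G\tilde G_*$, $\tilde G'\tilde G'_*$ lies in $[e^{-1/2},e^{1/2}]$; so $|q|\ge c$.

The other collisions have $\mu$-measure at most $C\sum_i\av{a\one_\cN\cK_i\one_\cN}$. By Lemma \ref{K}, this is at most $\eta\beta+C_\eta\beta^2$ for any $\eta>0$. The spectral gap gives
\[
\|\ell^\perp\|_a^2\le Cd+C\eta\beta+C_\eta\beta^2 .
\]
On $\cN$, either $|\ell^\perp|>\frac18$ or $|\Pi\ell|>\frac18$. Since $|\Pi\ell|\le Cm(1+|v|^2)$, we get $\beta\le C\|\ell^\perp\|_a^2+C_km^k$. If $\beta$ is small, absorption gives the first bound in \eqref{r1}. If not, that bound is trivial, because $m^2\ge\beta/16$. The second bound follows from Young's inequality $\lambda a\tilde G\le h(\tilde G)+e^{\lambda a}$ and H\"older's inequality.

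As $\ell$ and $m$ are bounded, it suffices to prove \eqref{r2} for $j=2$. We have $m^2\le C\int_{|v|\le1}\ell^2+C\|\ell^\perp\|_a^2$. With \eqref{r1} for $k=4$, this gives the first bound when $m\le m_0$, for a small $m_0$. For $m>m_0$, it suffices to choose $V\ge1$ with $\av{a\one_{|v|>V}}\le m_0^2/2$.

The set $\{|\ell|>Lm\}$ has $aM\,dv$-measure at most $L^{-2}$. By Lemma \ref{K}, we can fix $L$ with the following property. For $|v|\le V$, the other three velocities satisfy $|\ell|\le Lm$ on a set of $bM_*dv_*d\omega$-measure at least $a(v)/2$. If $Lm\le\frac14$, then $|\ell(v)|\le3Lm+C|q|$ on that set, and we integrate. If $Lm>\frac14$, then $|\ell|\le4Lm$.
\end{proof}

\subsection{The modified entropy inequality}
Put $J=\{G\}-[\phi]$ and $R=\{r+w_\e\}-\{r\}$. Then
\begin{equation}\label{Tr}
\cT r=\one_{|\ell|<1}\big(\e^{-2}\overline J-\e s\big).
\end{equation}
On regular collisions $\tilde G=1+\e r$ and $G=1+\e(r+w_\e)$, so that
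\begin{equation}\label{Jreg}
J=\e[r]+\e^2\{r+w_\e\}=\{\tilde G\}+\e^2R .
\end{equation}
Let $i$ run over the four velocities of a collision. Let $i^*$ be the partner of $i$, the pairs being $(v,v_*)$ and $(v',v_*')$. Put $\Xi=\sum_i|\phi_i|(1+G_{i^*})^{1/2}$ and $q_0=\{G^{1/2}\}$. Since $|\tilde G^{1/2}-G^{1/2}|\le C|\phi|$,
\begin{equation}\label{q0}
|q-q_0|\le C\Xi,\qquad |\{G\}|\le q_0^2+2|q_0|(G_iG_{i^*})^{1/2}\quad\text{for each }i .
\end{equation}
We have $|R|\le\sum_i|w_{\e,i}|(|r_{i^*}|+|w_{\e,i^*}|)$, and the irregular collisions have $\mu$-measure at most $4\beta$. Hence \eqref{freq} and H\"older's inequality give
\begin{equation}\label{RXi}
\aav{R^2}\le C(1+\e^{-2}m^2),\quad \aav{\irr\Xi^2}\le C\e^2(N+\beta^{5/6}),\quad \aav{\irr|\phi_i|}\le C\e\beta^{5/6}.
\end{equation}

\begin{lemma}\label{mod}
There is $K_0$, independent of $\e$, such that $E(0)\le K_0$ and, for a.e.\ $t$,
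\[
E(t)+\int_0^t\cD\le K_0\Big(1+\int_0^tE+\e^{-3}\int_0^t\!\!\int_\Omega m^{12}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Psi(G,\phi)=h(G-\chi(G)\phi)-h(G)$. It is bounded, and
\[
|\Psi_G|\le C|\phi|\one_{G\le16},\qquad \Psi_\phi=-\chi(G)\log\tilde G,\qquad|\Psi_\phi|\le C|\ell| .
\]
Along characteristics, $\cT\Psi=\e^{-1}\Psi_G\overline{\{G\}}-\e^{-1}\Psi_\phi\cL\phi+\e^2\Psi_\phi s$. By \eqref{q0} and \eqref{ent}, $\Psi_G\{G\}\in L^1(dt\,dx\,d\mu)$. So we may integrate, symmetrize, and add the result to \eqref{ent}. With
\[
I=\{G\}[\log G+\Psi_G]+[\Psi_\phi][\phi],
\]
we find
\begin{equation}\label{modent}
\begin{split}
E(t)+\frac1{\e^3}\int_0^t\!\!\int_{\Sigma_+}h(\tilde G)\,d\varsigma&+\frac1{4\e^4}\int_0^t\!\!\int_\Omega\aav I\\
&\le E(0)+\frac1{\e^3}\int_0^t\!\!\int_{\Sigma_-}h(\tilde G)\,d\varsigma+\frac1\e\int_0^t\!\!\int_\Omega\av{\Psi_\phi s}.
\end{split}
\end{equation}
The last term is at most $C+\int_0^tE$. Since $h(\tilde G)\le C(h(G)+\phi^2)$, we have $E(0)\le C$.

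On $\Sigma_-$ write $\tilde G=Y+y$. For each $\eta>0$ there is $\eta'>0$ such that $h(Y+y)\le(1+\eta)h(Y)$ if $|y|\le\eta'|Y-1|$; otherwise $h(Y+y)\le C_\eta y^2$. For $|v|\le V_\e$ we have $y=(1-\chi(G))\phi$, which vanishes unless $|Y-1|\ge\frac12$, so the first case applies. For $|v|>V_\e$ we have $y=\e z_\e$, whose square has integral $O(\e^{20})$. Therefore
\begin{equation}\label{bdry}
\limsup\e^{-3}\int_0^T\!\!\int_{\Sigma_-}h(\tilde G)\,d\varsigma\le C_1 .
\end{equation}

On regular collisions, $\log G+\Psi_G=\ell=-\Psi_\phi$. By \eqref{Jreg},
\begin{equation}\label{Ireg}
I=J[\ell]\ge4q^2-C\e^2|R||q|\ge q^2-C\e^4R^2 .
\end{equation}
On irregular collisions, \eqref{q0} gives
\[
I\ge4q_0^2-C\e^{1/2}q_0^2-C|q_0|\Xi-C\sum|\phi_i|\ge q^2-C\Xi^2-C\sum|\phi_i| .
\]
So by \eqref{RXi},
\begin{equation}\label{Iirr}
\aav{\irr I}\ge\aav{\irr q^2}-C\e^2N-C\e\beta^{5/6}.
\end{equation}
Combine \eqref{Ireg}, \eqref{Iirr}, \eqref{RXi}, \eqref{r3} and $\e d^{5/6}\le\e^{1/5}d+\e^5$. We obtain $\aav I\ge\frac12d-C(\e^4+\e^2H+\e m^{12})$, and the lemma follows.
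\end{proof}

\subsection{The set of large fluctuations}
A bound on $E$ alone gives $\iint m^{12}=O(\e^2)$, which is too weak by a factor $\e$. We gain this factor by iterating, over levels and scales, the dispersion argument of Golse and Saint-Raymond \cite{GSR02}.

\begin{lemma}\label{iso}
Let $T_\e\le T$, and suppose that $\operatorname{ess\,sup}_{t<T_\e}E+\int_0^{T_\e}\cD\le C$. Then, with integrals over $(0,T_\e)\times\Omega$,
\begin{equation}\label{small}
\iint\big(m^{12}+\beta^{5/6}+\|\ell^\perp\|_a^2\big)=o(\e^3),\qquad \iint(N+m^4)=o(\e^2),
\end{equation}
and the sequence $m^2/\e^2$ is equi-integrable.
\end{lemma}

\begin{proof}
\emph{Step 1: variation along characteristics.} The function $\cF(t)=1+\cD(t)+\int_\Omega\av{s^2}$ is bounded in $L^1(0,T_\e)$. Let $Q=|q|+\e^2|R|+\irr\Xi$. By \eqref{RXi}, \eqref{r3} and $\e^2d^{5/6}\le d+\e^{12}$,
\begin{equation}\label{Q}
\int_\Omega\aav{Q^2}\le C\e^4\cF .
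\end{equation}
By \eqref{Jreg} and \eqref{q0},
\begin{equation}\label{Jb}
|J|\le CQ\ \text{ on regular collisions},\qquad \irr\one_{|\ell|<1}|J|\le C\big(Q^2+Q(1+G_*)^{1/2}\big).
\end{equation}
For $j=2,4$, put $\varrho_j(t)=\e^{-2}\int_\Omega(\av{a\ell^j}+N)$. From \eqref{r3} and $d^{5/6}\le\e^2+\e^{-2/5}d$, we get $\varrho_j\le C+C\e\cF$. Since $G_*\le2$ when $v_*\notin\cN$, equation \eqref{Tr} and the Cauchy--Schwarz inequality give
\begin{equation}\label{per}
\int_\Omega\av{|\cT\ell^j|}+\int_\Sigma\ell^jd\varsigma\le C\e^2(\cF\varrho_j)^{1/2}+C\e^3\cF\le C\e^2\Gamma_j+C\e^{5/2}\cF .
\end{equation}
Here $\Gamma_j=(\cF\min(1,\varrho_j))^{1/2}$ is bounded in $L^2(0,T_\e)$.

\emph{Step 2: dispersion.} Extend $\ell$, $m$, $q$ and $\Gamma_j$ by zero for $x\notin\Omega$ or $t<0$, and let $\tau\ge\e^{3/2}$. Use the first bound of \eqref{r2} at $(t,x)$. Follow each characteristic with $|v|\le V$ back to $(t-\e\tau,x-\tau v)$, and use the second bound there. This gives
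\begin{equation}\label{disp}
m^j(t,x)\le C\tau^{-3}\int_{B_{V\tau}(x)}m^j(t-\e\tau,y)\,dy+\Upsilon(t,x).
\end{equation}
The term $\Upsilon\ge0$ collects the variation of $\ell^j$ along the segments, including jumps, and the terms $d$ and $\overline{q^2}$. The interior variation and the jumps at $\partial\Omega$ are controlled by \eqref{per}. In $L^1(dt\,dx)$, the jump at $t=0$ contributes $O(\e^3\tau)$, and $d$ and $\overline{q^2}$ contribute $O(\e^4)$. Hence
\begin{equation}\label{Ups}
\int_\Omega\Upsilon\,dx\le C\e^2\int_0^\tau\Gamma_j(t-\e\tau')\,d\tau'+\Upsilon_1(t),\qquad\|\Upsilon_1\|_{L^1}\le C\e^{5/2}\tau .
\end{equation}
Take $j=2$ and $\tau$ fixed. As $\int_\Omega m^2\le C\e^2+C\e^4\cD$, we obtain $\limsup\iint(m^2/\e^2-C\tau^{-3})_+\le C\tau$. This proves the equi-integrability.

\emph{Step 3: level sets.} Take $j=4$. For $0<\sigma\le\av a^{1/2}$, let
\[
\mathcal V_\sigma(t)=|\{x:m(t,x)>\sigma\}|,\qquad \Lambda(\sigma,y)=|\{t<T_\e:\mathcal V_\sigma(t)>y\}| .
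\]
For any $c\in(0,1)$, the first term on the right of \eqref{disp} is at most $C_*\big(c^4\sigma^4+\tau^{-3}\mathcal V_{c\sigma}(t-\e\tau)\big)$. Fix $c$ with $C_*c^4\le\frac14$, and let $L=(2c^{-6})^{3/2}$. Given $y\ge\e^4$, choose $\tau^3=4C_*Ly\sigma^{-4}$; then $\tau\ge\e^{3/2}$.

If $\mathcal V_{c\sigma}(t-\e\tau)\le Ly$, then $\Upsilon\ge\sigma^4/2$ on $\{m(t,\cdot)>\sigma\}$, so $\mathcal V_\sigma(t)\le2\sigma^{-4}\int_\Omega\Upsilon$. Apply Chebyshev's inequality to the two terms of \eqref{Ups}, in $L^{7/4}$ and $L^1$ respectively. With $S=\sigma^{-6}y^{-2/3}$ we have $\tau\sigma^{-4}y^{-1}\le CS$, and therefore
\[
\Lambda(\sigma,y)\le\Lambda(c\sigma,Ly)+C\big(\e^2S\|\Gamma_4\|_{L^{7/4}}\big)^{7/4}+C\e^{5/2}S .
\]
Replacing $(\sigma,y)$ by $(c\sigma,Ly)$ halves $S$, and $\Lambda=0$ once $y>|\Omega|$. So iteration removes the first term on the right.

Also $m^4\le CH$, so $\mathcal V_\sigma\le C\e^2\sigma^{-4}$. Integrate $\Lambda$ over $\eta\e^3<y<C\e^2\sigma^{-4}$, where $\e\le\eta\le1$. This gives
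\[
\int_0^{T_\e}\mathcal V_\sigma\,dt\le T\eta\e^3+C\sigma^{-11}\e^3\big(\eta^{-1/6}\|\Gamma_4\|^{7/4}_{L^{7/4}}+\e^{1/6}\big).
\]
Multiplying by $12\sigma^{11}$ and integrating in $\sigma$, we conclude that
\begin{equation}\label{m12}
\e^{-3}\iint m^{12}\le C\big(\eta+\eta^{-1/6}\|\Gamma_4\|_{L^{7/4}}^{7/4}+\e^{1/6}\big).
\end{equation}

\emph{Step 4: from $O$ to $o$.} With $\eta=1$, \eqref{m12} gives $\iint m^{12}=O(\e^3)$. Interpolation with $\iint m^2=O(\e^2)$ gives $\iint m^4=O(\e^{11/5})$. Since $\iint d^{5/6}=O(\e^{10/3})$, Lemma \ref{relax} gives $\iint(\beta^{5/6}+\|\ell^\perp\|_a^2)=O(\e^3)$. Letting $\lambda\to\infty$ in \eqref{r1}, we get $\iint N=o(\e^2)$.

Because $|\ell|\le1$,
\begin{equation}\label{l4}
\ell^4\le16(\Pi\ell)^4+4(\ell^\perp)^2 .
\end{equation}
It follows that $\varrho_4\to0$ in $L^1$, and so $\Gamma_4\to0$ in $L^{7/4}$ by H\"older's inequality. Now let $\e\to0$ and then $\eta\to0$ in \eqref{m12}. This gives $\iint m^{12}=o(\e^3)$, and Lemma \ref{relax} gives the rest of \eqref{small}.
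\end{proof}

\begin{proposition}\label{bound}
For small $\e$, $\operatorname{ess\,sup}_{t<T}E+\int_0^T\cD\le C$. Hence Lemma \ref{iso} and the estimates in its proof hold on $(0,T)$.
\end{proposition}

\begin{proof}
Let $T_\e$ be the largest $t\le T$ with $\int_0^t\!\int_\Omega m^{12}\le\e^3$. By Lemma \ref{mod} and Gronwall's inequality, the hypothesis of Lemma \ref{iso} holds. So $\int_0^{T_\e}\!\int_\Omega m^{12}=o(\e^3)$, which forces $T_\e=T$ for small $\e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We restore the index $\e$, and extract subsequences as needed. In the first two subsections $w_\e$ is still any corrector.

\subsection{Interior equations and boundary values}
The function $g_\e-w_\e-r_\e$ vanishes off $\cN$, and is bounded by $C\e^{-1}(1+\tilde G_\e)$. Young's and H\"older's inequalities give $\av{(1+|v|^2)(1+\tilde G_\e)\one_\cN}\le C(H+H^{3/4})$. Thus, at $t=0$ and for a.e.\ $t$,
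\begin{equation}\label{gwr}
\int_\Omega\av{(1+|v|^2)|g_\e-w_\e-r_\e|}\le C\e^{1/2}.
\end{equation}
The sequence $r_\e$ is bounded in $L^\infty(0,T;L^2(dx\,M\,dv))$, and $\int_0^T\!\int_\Sigma r_\e^2\,d\varsigma\le C\e$.

Since $|\ell^\perp|\le C(1+|v|^2)$, H\"older's inequality and \eqref{small} give $\iint\av{(1+|v|)^k(\ell^\perp)^2}=O(\e^{5/2})$ for every $k$. Using $|e^\ell-1-\ell|\le\ell^2$ and \eqref{l4}, we get
\begin{equation}\label{rperp}
r_\e-\e^{-1}\Pi\ell\to0\quad\text{in }L^2(dt\,dx\,(1+|v|)^kM\,dv).
\end{equation}
So $r_\e^\perp\to0$ in these spaces, and $r_\e^2$ is equi-integrable by Lemma \ref{iso}. The energy identity for the corrector gives $\iint\|w_\e^\perp\|_a^2\le C\e$, so $w_\e^\perp\to0$ in the same spaces.

Let $\hat r_\e=\one_\e r_\e$, so that $|r_\e-\hat r_\e|_{1/10}\le C\e^9$. Let $j_\e=\e^{-2}J(1-\irr)$. It has the symmetries of $J$, and it is bounded in $L^2(dt\,dx\,d\mu)$ by \eqref{Q} and \eqref{Jb}. We claim that
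\begin{equation}\label{Trhat}
\cT\hat r_\e=\overline{j_\e}-\e s_\e+o(\e)\quad\text{in }L^1(dt\,dx\,(1+|v|^2)M\,dv).
\end{equation}
Indeed, by \eqref{Q}, \eqref{Jb} and \eqref{freq}, the irregular collisions in \eqref{Tr} contribute at most
\[
C\e^2V_\e^2+C\Big(\iint(N+\beta^{5/6})\Big)^{1/2}=o(\e).
\]
The terms $(1-\one_\e)\overline{j_\e}$ and $\e(1-\one_\e\one_{|\ell|<1})s_\e$ are $o(\e)$ by the Cauchy--Schwarz inequality.

Extend all functions by zero for $x\notin\Omega$. This adds to \eqref{Trhat} a measure on the boundary of mass $O(\sqrt\e)$. If $r_\e\rightharpoonup r$ and $j_\e\rightharpoonup j$, then $r\in\ker\cL$ and $v\cdot\nabla r=\overline j$ in all of $\R^3$. As $\overline j\perp\ker\cL$, we get $\dv\av{vr}=0$ and $\nabla\av{|v|^2r}=0$ in $\R^3$. Hence
\begin{equation}\label{rj}
r=\tilde u\cdot v+\tilde\theta\hv,\qquad\dv\tilde u=0,\qquad\overline j=A:\nabla\tilde u+B\cdot\nabla\tilde\theta .
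\end{equation}
Since $\overline j\in L^2(dt\,dx\,a^{-1}M\,dv)$, Korn's inequality gives $\tilde u,\tilde\theta\in L^2(0,T;H^1(\R^3))$. They vanish outside $\Omega$, so they belong to $L^2(0,T;H_0^1(\Omega))$.

Next we compute the fluxes. Let $\zeta$ be a component of $A$ or $B$, and let $f_\e=r_\e+w_\e$. By \eqref{Jreg}, $j_\e=\e^{-1}[r_\e]+\{f_\e\}$ on regular collisions. On the others this expression is $O(\e^{-2})$, and $\iint\aav{\irr|\hat\zeta|}\le C\iint\beta^{5/6}=o(\e^3)$. Therefore
\[
\e^{-1}\av{\zeta r_\e}=\aav{\hat\zeta\{f_\e\}}-\av{\hat\zeta\,\overline{j_\e}}+o(1)\quad\text{in }L^1(dt\,dx).
\]
The quadratic form $f\mapsto\aav{\hat\zeta\{f\}}$ is bounded on $L^2(M\,dv)$. To see this, bound it by $C\|ff_*\|_{L^k(d\mu)}$ for $k>1$; for $k$ near $1$, Young's convolution inequality handles the singularity of $|v-v_*|^\gamma$. So we may replace $f_\e$ by $\Pi f_\e$. For $f\in\ker\cL$ we have $\{f\}=-\frac12[f^2]$, and hence $\aav{\hat\zeta\{f\}}=\frac12\av{\zeta f^2}$.

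Let $\xi=\psi\cdot v+\vartheta\hv$, with $\psi,\vartheta\in C_c^\infty(\Omega)$ and $\dv\psi=0$. Then $v\cdot\nabla\xi=A:\nabla\psi+B\cdot\nabla\vartheta$, and \eqref{Trhat} gives, in $L^1(0,T)$,
\begin{equation}\label{mom}
\frac d{dt}\int_\Omega\av{\xi\hat r_\e}=\int_\Omega\Big\langle\tfrac12\big(\Pi(r_\e+w_\e)\big)^2\,v\cdot\nabla\xi-\overline{j_\e}\,\cL^{-1}(v\cdot\nabla\xi)-\xi s_\e\Big\rangle+o(1).
\end{equation}
The right side is equi-integrable in $t$, so $\int_\Omega\av{\xi\hat r_\e}$ converges uniformly on $[0,T]$.

\subsection{Strong convergence}
\begin{lemma}\label{strong}
$r_\e\to r$ in $L^2(dt\,dx\,(1+|v|)^kM\,dv)$ for every $k$.
\end{lemma}

\begin{proof}
We first remove the acoustic waves. After extension by zero they disperse, as they do in the whole space \cite{DG}. For $\varphi\in C_c^\infty(\R^3)$, let $P_\e=\varphi*\av{\frac13|v|^2\hat r_\e}$ and $D_\e=\varphi*\dv\av{v\hat r_\e}$. By \eqref{Trhat} and \eqref{rperp},
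\[
\e\partial_tP_\e+\tfrac53D_\e\to0,\qquad\e\partial_tD_\e+\Delta P_\e\to0\qquad\text{in }L^1(0,T;H^1(\R^3)).
\]
Both functions are supported in a fixed ball. Apply Duhamel's formula on $[t-\e T_0,t]$, with $T_0$ fixed and large. By the strong Huygens principle, the free wave issued at time $t-\e T_0$ vanishes on this ball at time $t$. The source term tends to $0$ in $L^1(\e T_0,T;L^2)$. Hence $P_\e,D_\e\to0$ in $L^1(0,T;L^2)$.

Combine this with the convergence of $\int_\Omega\av{\xi\hat r_\e}$, the Helmholtz decomposition, and the $L^\infty_tL^2$ bound. For every $\varphi\in L^2(\Omega)$, the function $\int_\Omega\varphi\,\Pi r_\e\,dx$ then converges strongly in $L^2(0,T;\ker\cL)$.

It remains to control high spatial frequencies. Extend by zero also for $t\notin(0,T)$. By \eqref{Trhat}, the difference $\hat r_\e(t,x,v)-\hat r_\e(t-\e\tau,x-\tau v,v)$ is $O(\tau)$ in $L^1(dt\,dx\,M\,dv)$. By equi-integrability of $r_\e^2$, it tends to $0$ in $L^2$ as $\tau\to0$, uniformly in $\e$. By \eqref{rperp}, we may replace $\hat r_\e$ by $\Pi r_\e$, up to an error that vanishes with $\e$. The Riemann--Lebesgue lemma gives
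\[
\av{|1-e^{i(\varpi+\tau v\cdot\mathbf k)}|^2|f|^2}\ge\av{|f|^2}
\]
for all complex $f\in\ker\cL$, all $\varpi\in\R$, and $\tau|\mathbf k|\ge C$. By Plancherel's theorem in $(t,x)$, the part of $\Pi r_\e$ with spatial frequencies $|\mathbf k|\ge C/\tau$ tends to $0$ in $L^2$ as $\e\to0$ and then $\tau\to0$. The low frequencies converge by the previous paragraph.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Take the corrector of Lemma \ref{corrlem}. By \eqref{gwr} and Lemma \ref{strong}, $g_\e\to g=w+r$ strongly, and \eqref{rj} gives the form of $g$ and the boundary conditions. We have
\[
\tfrac12\av{Ag^2}=u\otimes u-\tfrac13|u|^2I,\qquad\tfrac12\av{Bg^2}=\tfrac52u\theta,\qquad\av{\xi g}=\psi\cdot u+\vartheta\big(\tfrac52\theta-p\big).
\]
Since $s_\e\rightharpoonup\partial_tw$, the limit of \eqref{mom} is the weak form of \eqref{NSF}. The initial data follow from \eqref{gwr} at $t=0$ and the uniform convergence after \eqref{mom}.

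For \eqref{energy}, we pass to the limit in \eqref{modent}. By Fatou's lemma, $\liminf E(t)\ge\frac12\int_\Omega\av{r(t)^2}$ for a.e.\ $t$. The incoming term is bounded by \eqref{bdry}. By \eqref{small} and Lemma \ref{strong}, $\e^{-1}\Psi_\phi\to-r$ in $L^2$, so the last term tends to $-\iint\av{r\,\partial_tw}$.

At $t=0$, expand
\[
\Psi=-\chi\phi\log G+\frac{\chi^2\phi^2}{2G}+O(|\phi|^3).
\]
The function $\e^{-1}\chi(G^0_\e)\log G^0_\e$ is bounded in $L^2$, and differs from $g_\e^0$ by $O(\e^{-1}h(G^0_\e))$. So it converges weakly in $L^2$ to $g^0$, and
\[
\limsup E(0)\le C_0+\int_\Omega\av{\tfrac12w(0)^2-g^0w(0)}.
\]

It remains to treat $I$. By \eqref{Iirr} and \eqref{small}, the irregular collisions have a nonnegative lower limit. On regular ones, \eqref{Jreg} and \eqref{Ireg} give $\e^{-4}I=j_\e(j_\e-R_\e)\,[\ell]/\{\tilde G_\e\}$. The last quotient, extended by continuity, is bounded above and below and tends to $1$ in measure. By Lemma \ref{strong}, \eqref{freq} and dominated convergence, $R_\e\to\{g\}-\{r\}=-\frac12[g^2-r^2]$ in $L^2(dt\,dx\,d\mu)$. Thus
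\[
\liminf\frac1{4\e^4}\int_0^t\!\!\int_\Omega\aav I\ge\int_0^t\!\!\int_\Omega\Big(\tfrac14\aav{j^2}-\tfrac12\av{(g^2-r^2)\overline j}\Big).
\]
For $f=\cL^{-1}\overline j$, apply the Cauchy--Schwarz inequality to $\av{f\overline j}=-\frac14\aav{[f]j}$. This gives $\frac14\aav{j^2}\ge\av{\overline j\,\cL^{-1}\overline j}$. By \eqref{rj}, the integral over $\Omega$ of the latter is $\int_\Omega(\nu|\nabla\tilde u|^2+\frac52\kappa|\nabla\tilde\theta|^2)$, while $\frac12\av{(g^2-r^2)\overline j}$ is the convective term in \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We have $|y-1|\le C(h(y)^{1/2}+h(y))$. So $(Z_\e/M-1)/\e$ and $(Y_\e-1)/\e$ both tend to $0$ in $L^1(dt\,d\varsigma)$. Hence $z=0$ and $w=0$.

(ii) The condition $u,\theta\in H^1_0$ means that $U,\Theta\in H_0^1$. As they solve the Stokes and Laplace equations, this means that they vanish. By \eqref{ext}, this is equivalent to $u^w=0$ and $\theta^w=0$.

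(iii) Take $z_\e=z=\delta\hv$ with $\delta\ne0$, and $Y_\e=e^{\e z}-\e z$, so that $Z_\e=Me^{\e z}$. The hypotheses hold with $C_1=0$, and the boundary entropy is at most $C\delta^2\e^2$. Here $W=z$, so $\theta^w=\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stream}]
Let $c=\sqrt{5/3}$, $\lambda=\sqrt\e$ and $\Phi_0=\frac13|v|^2+cv_1$. The symmetric operator $\Pi(v_1-c)$ on $\ker\cL$ has kernel spanned by $\Phi_0$, and $\av{v_1\Phi_0^2}=c\av{\Phi_0^2}$. We solve successively, in the complexification of $X$,
\begin{align*}
\cL\Phi_1&=-i(v_1-c)\Phi_0,\\
\cL\Phi_2&=-i(v_1-c)\Phi_1-(ik_2v_1-v_2)\Phi_0,\\
\cL\Phi_3&=-i(v_1-c)\Phi_2-(ik_2v_1-v_2)\Phi_1-ik_3v_1\Phi_0 .
\end{align*}
The first equation is solvable. For $l=2,3$, choose $k_l$ to make the right side of the $l$-th equation orthogonal to $\Phi_0$. Then choose $\Pi\Phi_{l-1}$ to make it orthogonal to the rest of $\ker\cL$. With $\zeta=(v_1-c)\Phi_0$, this gives $k_2=i\beta_0$, where $\beta_0=\av{\zeta\cL^{-1}\zeta}/(c\av{\Phi_0^2})>0$. Define
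\[
w_\e=\one_\e\operatorname{Re}\Big(e^{i(\lambda^{-1}+k_2+k_3\lambda)x_1-x_2-ict/\lambda^3}\sum_{l=0}^3\lambda^l\Phi_l\Big).
\]
Before truncation, $\e\cT+\cL$ applied to this function is $O(\lambda^4)=O(\e^2)$ in $X$ and carries the same oscillating factor. The truncation is handled as in Lemma \ref{corrlem}. So $w_\e$ is a corrector for $z_\e=w_\e|_{\Sigma_-}$, and $w_\e$, $z_\e$ and $s_\e$ all tend weakly to $0$.

Take $G_\e^0=1$ and $Z_\e=M(1+\e z_\e)\ge0$. By \eqref{gwr} and Lemma \ref{strong}, $g_\e\rightharpoonup r$ and $r_\e\to r$ strongly. Moreover,
\[
\av{vw_\e}\otimes\av{vw_\e}\rightharpoonup\tfrac56e^{-2\beta_0x_1-2x_2}\operatorname{diag}(1,0,0).
\]
This tensor is added to $u\otimes u$ in the limit of \eqref{mom}. Minus its divergence is the stated force, whose curl vanishes nowhere.
\end{proof}

\end{document}
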